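\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bh}{\mathbf h}
\newcommand{\bff}{\mathbf f}
\newcommand{\bq}{\mathbf q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\Sn}{\mathbb S^{n-1}}

\title[A short proof of optimal regularity]
{A short proof of optimal regularity for a singular cooperative system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andersson, Shahgholian, Uraltseva, and Weiss asked in 2015 whether weak
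solutions of
\[
\Delta\bu=\frac{\bu}{|\bu|}\chi_{\{|\bu|>0\}},
\qquad \bu:\Omega\subset\R^n\longrightarrow\R^m,
\]
have locally bounded second derivatives. Du, Tang, and Wang recently showed
that they do. We give a short proof of their scale-invariant Hessian
estimate, with a constant independent of $m$. The main observation is that
the monotonicity of $z\mapsto z/|z|$ allows one to delete the unknown
quadratic part of the solution from the nonlinearity. The quadratic
coefficient then satisfies a single differential inequality, valid at every
center and on all scales, whose error term is explicit and has a universally
bounded integral. Neither Calder\'on--Zygmund nor Schauder theory is used.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{ASUW15}, Andersson, Shahgholian, Uraltseva, and Weiss began the study
of the vectorial free boundary problem
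\begin{equation}\label{eq:system}
\Delta\bu=\frac{\bu}{|\bu|}\chi_{\{|\bu|>0\}}
\quad\text{in }\Omega,
\qquad \bu:\Omega\longrightarrow\R^m,
\end{equation}
on an open set $\Omega\subset\R^n$. This singular cooperative system describes
equilibria of a reaction--diffusion process, and it is the Euler--Lagrange
system of the convex functional $\int(|D\bu|^2+2|\bu|)\,dx$. Because
$|\Delta\bu|\le1$, the second derivatives of a solution lie in
$L^p_{\mathrm{loc}}$ for all finite $p$. Whether they are locally bounded was
asked in \cite[p.~753]{ASUW15}.

For $m=1$ the answer has long been known. Nonnegative solutions solve the
classical obstacle problem, for which the bound goes back to Frehse
\cite{Fre72}. Solutions that change sign were treated by Uraltseva
\cite{Ura01}, and in greater generality by Shahgholian \cite{Sha03}, by means
of the Alt--Caffarelli--Friedman formula \cite{ACF84}. That method splits a
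directional derivative into its positive and negative parts, and so it is tied
to scalar equations. Another method follows a harmonic quadratic approximation
of the solution from one scale to the next. It has been applied to the
unstable obstacle problem \cite{ASW10}, to the no-sign obstacle problem
\cite{ALS13}, and to semilinear and two-phase equations \cite{IMN17}.

The vectorial question was settled by Du, Tang, and Wang \cite{DTW26} with an
argument of the second kind, which is the only earlier proof known to us. They
derive a second-order differential equation for the quadratic projection of
the solution, and they prove one estimate for the scales on which the affine
part dominates this projection and another for the opposite situation. The two
ranges depend on the unknown projection and do not cover all scales, so a
continuity argument at a crossing scale is needed to join them. The purpose of
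this paper is to give a proof in which the affine and quadratic parts are
never compared.

\subsection{The main result}

Let $B_r(x)$ be the open ball of radius $r$ about $x$, and let $B_r=B_r(0)$.
The symbol $C_n$ stands for positive constants, not always the same, that are
determined by $n$ alone. Put
\[
\cN(z)=\frac z{|z|}\quad\text{for }z\in\R^m\setminus\{0\},
\qquad \cN(0)=0.
\]
A weak solution of \eqref{eq:system} is a map
$\bu\in W^{1,2}_{\mathrm{loc}}(\Omega;\R^m)$ with $\Delta\bu=\cN(\bu)$ in the
sense of distributions. We write
$|D^2\bu|^2=\sum_{i,j}|\partial_{ij}\bu|^2$.

\begin{theorem}[Du--Tang--Wang \cite{DTW26}]\label{thm:main}
Let $n\ge2$ and $m\ge1$. Every weak solution $\bu$ of \eqref{eq:system} lies
in $W^{2,\infty}_{\mathrm{loc}}(\Omega;\R^m)$, and for each ball
$B_{2R}(x_0)\Subset\Omega$ it satisfies
\begin{equation}\label{eq:main}
\|D^2\bu\|_{L^\infty(B_R(x_0))}
\le C_n\left(1+R^{-2}\|\bu\|_{L^\infty(B_{2R}(x_0))}\right).
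\end{equation}
\end{theorem}

\begin{remark}
This is the full statement of \cite[Theorem~1.1]{DTW26}, including the
independence of the constant from $m$. Continuity of the Hessian fails in
general, as the solution $\frac12(x_1)_+^2\,\xi$ shows for any unit vector
$\xi\in\R^m$.
\end{remark}

The new step is the way we use the elementary inequality
\begin{equation}\label{eq:monotone}
p\cdot\cN(p+z)\ge p\cdot\cN(z),\qquad p,z\in\R^m.
\end{equation}
We take $p$ to be the quadratic part of the solution and $z$ to be everything
else. The spherical mean of the left-hand side governs the growth of the
quadratic part, while on the right-hand side that part has disappeared from
the argument of $\cN$. As a result, one integration replaces the two regime
estimates and the crossing argument of \cite[Section~4]{DTW26}. We also have
no need for the second-order equation, for sublevel set estimates, or for a
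separate treatment of the set $\{\bu=0\}$.

The other ingredients come from earlier work, although we prove them here. Our
coefficient is, apart from the choice of cutoffs, the auxiliary matrix in the
Newtonian potential expansion in the proof of \cite[Lemma~2.1]{DTW26}.
Subtracting a Taylor polynomial from the Newtonian kernel is a classical
device; see \cite{KM96}. The cancellations for constant and linear maps, the
gain of a square root, and the coercivity of a large quadratic term all appear
in \cite[Section~3]{DTW26}. The idea of differentiating the norm of a
quadratic coefficient, and finding a favorable sign when that norm is large,
is used for scalar two-phase problems in \cite[Section~4]{IMN17}. A
coefficient whose derivative is an integral over a single sphere, as ours is,
is used in \cite{CFLW26} for the superconductivity problem.

\subsection{Proof strategy and organization}

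Let $\bv$ be a bounded solution in $B_1$. For $|\omega|=1$, the Newtonian
potential gives an expansion
\[
r^{-2}\bv(r\omega)
=Q_{\bq(r)}(\omega)+r^{-2}\bv(0)+r^{-1}D\bv(0)\omega+E_r(\omega),
\qquad |E_r|\le K,
\]
where $Q_{\bq(r)}$ is a harmonic quadratic form whose coefficient satisfies
\[
r\frac d{dr}|\bq(r)|^2
=n\int_{\Sn}Q_{\bq(r)}(\omega)\cdot\cN(\bv(r\omega))\,d\sigma.
\]
To bound $\bq(r)$ as $r$ decreases, we need only a lower bound for this
integral. By \eqref{eq:monotone} we may drop $Q_{\bq(r)}$ inside $\cN$. Three
terms remain, and their sizes $r^{-2}|\bv(0)|$, $r^{-1}\|D\bv(0)\|$, and $K$
are multiples of different powers of $r$. The constant term alone, or the
linear term alone, would make the integral vanish. Hence, when one of these is
the largest, the error is controlled by square roots of ratios of the three
sizes, and it is integrable against $dr/r$. When $K$ is the largest, the
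original integral is nonnegative as soon as $|\bq(r)|$ exceeds a fixed
multiple of $K$.

Section~\ref{sec:coefficient} proves the expansion, and
Section~\ref{sec:sphere} proves the lower bound. We integrate it in
Section~\ref{sec:bound} and deduce Theorem~\ref{thm:main} in
Section~\ref{sec:final}.

\section{The quadratic coefficient and a bounded remainder}
\label{sec:coefficient}

The only property of the nonlinearity used in this section is $|\cN|\le1$.

\subsection{Notation and quadratic forms}

Let $\sigma$ be the surface measure on $\Sn=\partial B_1$, normalized to have
total mass one. Let $\cX$ be the space of $n\times n$ matrices $H$ with
entries $H_{ij}\in\R^m$ such that $H_{ij}=H_{ji}$ and $\sum_iH_{ii}=0$. We set
\[
\langle H,\widetilde H\rangle=\sum_{i,j}H_{ij}\cdot\widetilde H_{ij},
\qquad |H|^2=\langle H,H\rangle,
\qquad Q_H(x)=\sum_{i,j}H_{ij}x_ix_j.
\]
There is a constant $c_n>0$, depending only on $n$, such that every $H\in\cX$
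satisfies
\begin{equation}\label{eq:Q}
|Q_H(x)|\le|H||x|^2,
\qquad \int_{\Sn}Q_H\,d\sigma=0,
\qquad \int_{\Sn}|Q_H|\,d\sigma\ge c_n|H|.
\end{equation}
The first relation is the Cauchy--Schwarz inequality, and the second follows
from $\int_{\Sn}\omega_i\omega_j\,d\sigma=\delta_{ij}/n$. For $m=1$, the third
is the equivalence of two norms on a finite-dimensional space. For general
$m$, apply the scalar case to the matrix $(\xi\cdot H_{ij})$, where
$\xi\in\R^m$ is a unit vector. This gives
$|\xi\cdot H_{ij}|\le C_n\int_{\Sn}|Q_H|\,d\sigma$ for each $i,j$, and it
remains to take the supremum over $\xi$ and sum over the $n^2$ entries.

\subsection{Expansion of the Newtonian potential}

Let $\Gamma$ be the usual fundamental solution, with $\Delta\Gamma=\delta_0$.
If $|\Sn|$ denotes the area of the unit sphere, then
\begin{equation}\label{eq:kernel}
\partial_{ij}\Gamma(r\omega)=\frac{\delta_{ij}-n\omega_i\omega_j}{|\Sn|\,r^n},
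\qquad r>0,\quad\omega\in\Sn.
\end{equation}
Given a weak solution $\bv$ in $B_1$, put
\[
\bff=\cN(\bv),
\qquad \bw(x)=\int_{B_1}\Gamma(x-y)\bff(y)\,dy,
\qquad \bh=\bv-\bw.
\]
Since $\bff$ is bounded, $\bw$ is of class $C^1$ and may be differentiated
once under the integral sign \cite[Lemma~4.1]{GT01}. Moreover,
$\Delta\bw=\bff$ in $B_1$ in the sense of distributions, so $\bh$ is harmonic
by Weyl's lemma. The same decomposition is available in any ball. Thus every
weak solution has a $C^1$ representative, which we always use.

For $0<r\le1/2$, define
\begin{equation}\label{eq:q}
\bq_{ij}(r)=\frac12\partial_{ij}\bh(0)
+\frac12\int_{B_1\setminus B_r}\partial_{ij}\Gamma(y)\,\bff(y)\,dy.
\end{equation}
Both terms are symmetric and trace-free, so $\bq(r)\in\cX$.

\begin{lemma}\label{lem:expansion}
Let $\bv$ be a weak solution of \eqref{eq:system} with $|\bv|\le M$ in $B_1$.
There is a constant $K=C_n(M+1)$ such that $|\bq(1/2)|\le K$ and
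\begin{equation}\label{eq:expansion}
\bigl|\bv(x)-\bv(0)-D\bv(0)x-Q_{\bq(|x|)}(x)\bigr|\le K|x|^2
\quad\text{for }0<|x|\le\tfrac12.
\end{equation}
Moreover, $\bq$ is locally Lipschitz on $(0,1/2]$, and for almost every $r$,
\begin{equation}\label{eq:derivative}
r\langle\bq(r),\bq'(r)\rangle
=\frac n2\int_{\Sn}Q_{\bq(r)}(\omega)\cdot\cN(\bv(r\omega))\,d\sigma.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1. The remainder.}
In $B_1$ we have $|\bw|\le C_n$, and hence $|\bh|\le M+C_n$. The interior
derivative estimates for harmonic functions \cite[Theorem~2.10]{GT01}, applied
to $\xi\cdot\bh$ for all unit vectors $\xi\in\R^m$, bound each second and
third partial derivative of $\bh$ by $C_n(M+1)$ on $\overline B_{1/2}$. In
view of \eqref{eq:kernel}, this gives the bound for $\bq(1/2)$.

The vector on the left of \eqref{eq:expansion} is the sum of the second-order
Taylor remainder of $\bh$, whose norm is at most $C_n(M+1)|x|^3$, and the
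integral $\int_{B_1}G(x,y)\bff(y)\,dy$, where
\[
G(x,y)=\Gamma(y-x)-\Gamma(y)+x\cdot D\Gamma(y)
-\frac12\chi_{\{|y|\ge|x|\}}\sum_{i,j}\partial_{ij}\Gamma(y)x_ix_j.
\]
For $\omega\in\Sn$, the function $G(\omega,\cdot)$ is locally integrable,
since $\Gamma$ and $D\Gamma$ are and the last term is bounded. For $|y|\ge2$,
Taylor's theorem gives $|G(\omega,y)|\le C_n|y|^{-n-1}$. Thus
$G(\omega,\cdot)\in L^1(\R^n)$, and by rotation its norm does not depend on
$\omega$. Finally, $G(rx,ry)=r^{2-n}G(x,y)$ for $r>0$. This holds also for
$n=2$, where the two terms containing $\log r$ cancel. Therefore
\[
\int_{\R^n}|G(x,y)|\,dy=C_n|x|^2,
\]
and \eqref{eq:expansion} follows from $|\bff|\le1$.

\emph{Step 2. The derivative.}
By \eqref{eq:kernel}, the definition \eqref{eq:q} reads in polar coordinates
\[
\bq_{ij}(r)=\frac12\partial_{ij}\bh(0)
+\frac12\int_r^1\left(\int_{\Sn}(\delta_{ij}-n\omega_i\omega_j)
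\bff(\rho\omega)\,d\sigma\right)\frac{d\rho}\rho.
\]
The inner integral is bounded. Hence $\bq$ is locally Lipschitz, and
\[
r\bq_{ij}'(r)
=\frac12\int_{\Sn}(n\omega_i\omega_j-\delta_{ij})\bff(r\omega)\,d\sigma
\]
for almost every $r$. Take the scalar product with $\bq_{ij}(r)$ and sum over
$i,j$. Since $\sum_i\bq_{ii}(r)=0$, the result is \eqref{eq:derivative}.
\end{proof}

\section{A one-sided estimate on the sphere}\label{sec:sphere}

We now bound the integral in \eqref{eq:derivative} from below, using two
pointwise properties of $\cN$. The first is a refinement of
\eqref{eq:monotone}. For $p,z\in\R^m$,
\begin{equation}\label{eq:convex}
p\cdot\cN(p+z)\ge|p+z|-|z|\ge p\cdot\cN(z).
\end{equation}
Indeed, the left-hand side equals $|p+z|-z\cdot\cN(p+z)$, the right-hand side
equals $(p+z)\cdot\cN(z)-|z|$, and $|\cN|\le1$. The second is that, for
$z,\ell\in\R^m$ with $\ell\ne0$,
\begin{equation}\label{eq:holder}
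|\cN(z)-\cN(\ell)|\le2\min\left\{1,\frac{|z-\ell|}{|\ell|}\right\}
\le2\left(\frac{|z-\ell|}{|\ell|}\right)^{1/2}.
\end{equation}
This follows from $|\cN|\le1$ and the identity
\[
|\ell|\bigl(\cN(z)-\cN(\ell)\bigr)=(|\ell|-|z|)\cN(z)+(z-\ell).
\]

Let $\|P\|$ denote the operator norm of $P\in\R^{m\times n}$. For
$s_0,s_1,s_2\ge0$, set
\[
\Theta(s_0,s_1,s_2)=\sum_{0\le i<j\le2}\frac{\sqrt{s_is_j}}{s_i+s_j},
\]
where a term with $s_i=s_j=0$ is read as zero. We also put
$\Lambda_n=1+6/c_n$, with $c_n$ as in \eqref{eq:Q}.

\begin{lemma}\label{lem:sphere}
Let $K>0$ and $W(\omega)=a+P\omega+E(\omega)$, where $a\in\R^m$,
$P\in\R^{m\times n}$, and $E:\Sn\to\R^m$ is measurable with $|E|\le K$. If
$H\in\cX$ and $|H|\ge\Lambda_nK$, then
\begin{equation}\label{eq:sphere}
\int_{\Sn}Q_H\cdot\cN(Q_H+W)\,d\sigma\ge-C_n|H|\,\Theta(|a|,\|P\|,K).
\end{equation}
\end{lemma}

\begin{proof}
Write $(s_0,s_1,s_2)=(|a|,\|P\|,K)$, and choose $k$ so that $s_k$ is the
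largest of these numbers. In particular, $s_k>0$.

If $k=2$, then $|W|\le3K$. By the first inequality in \eqref{eq:convex}, the
integrand is at least $|Q_H|-2|W|$. By \eqref{eq:Q}, the integral is therefore
at least $c_n|H|-6K\ge0$.

Otherwise, let $\ell(\omega)=a$ if $k=0$, and $\ell(\omega)=P\omega$ if $k=1$.
In both cases $|W-\ell|\le\sum_{j\ne k}s_j$, and we claim that
\begin{equation}\label{eq:ell}
\int_{\Sn}Q_H\cdot\cN(\ell)\,d\sigma=0,
\qquad
\int_{\Sn}|\ell|^{-1/2}\,d\sigma\le C_ns_k^{-1/2}.
\end{equation}
For $k=0$ this holds because $\ell$ is constant and $Q_H$ has mean zero. For
$k=1$, the first integrand is odd. To estimate the second, choose unit vectors
$\xi\in\R^m$ and $e\in\R^n$ with $P^T\xi=\|P\|e$. Then
$|P\omega|\ge|\xi\cdot P\omega|=s_1|e\cdot\omega|$, and
\[
\int_{\Sn}|e\cdot\omega|^{-1/2}\,d\sigma
\le C_n\int_0^\pi|\cos\phi|^{-1/2}\,d\phi<\infty.
\]
This proves \eqref{eq:ell}, and it shows that $\ell\ne0$ almost everywhere.

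We now remove $Q_H$ from the argument of $\cN$ by \eqref{eq:convex}, and then
apply \eqref{eq:ell}, \eqref{eq:holder}, and $|Q_H|\le|H|$:
\begin{align*}
\int_{\Sn}Q_H\cdot\cN(Q_H+W)\,d\sigma
&\ge\int_{\Sn}Q_H\cdot\cN(W)\,d\sigma\\
&=\int_{\Sn}Q_H\cdot\bigl(\cN(W)-\cN(\ell)\bigr)\,d\sigma\\
&\ge-2|H|\int_{\Sn}\frac{|W-\ell|^{1/2}}{|\ell|^{1/2}}\,d\sigma\\
&\ge-C_n|H|\sum_{j\ne k}\sqrt{s_j/s_k}.
\end{align*}
Since $s_j\le s_k$, we have $\sqrt{s_j/s_k}\le2\sqrt{s_js_k}/(s_j+s_k)$, and
\eqref{eq:sphere} follows.
\end{proof}

\section{A uniform bound for the quadratic coefficient}\label{sec:bound}

The factor $\Theta$ in \eqref{eq:sphere} does not involve $H$. For this reason
the two lemmas combine into a differential inequality that can be integrated
directly.

\begin{proposition}[Uniform bound at an arbitrary center]\label{prop:bound}
Let $\bv$ be a weak solution of \eqref{eq:system} with $|\bv|\le M$ in $B_1$.
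Then $|\bq(r)|\le C_n(M+1)$ for $0<r\le1/2$, and
\begin{equation}\label{eq:taylor}
|\bv(x)-\bv(0)-D\bv(0)x|\le C_n(M+1)|x|^2
\quad\text{for }|x|\le\tfrac12.
\end{equation}
\end{proposition}

\begin{proof}
Take $K$ from Lemma~\ref{lem:expansion}, and set
\[
s_0(r)=r^{-2}|\bv(0)|,\qquad s_1(r)=r^{-1}\|D\bv(0)\|,\qquad s_2(r)=K,
\]
and $\theta(r)=\Theta(s_0(r),s_1(r),s_2(r))$. Let $i<j$. If $s_i$ or $s_j$
vanishes identically, so does the corresponding term of $\theta$. If not,
$\tau=\sqrt{s_j/s_i}$ is a positive multiple of $r^{(j-i)/2}$, and
\[
\int_0^\infty\frac{\sqrt{s_is_j}}{s_i+s_j}\,\frac{dr}r
=\frac2{j-i}\int_0^\infty\frac{d\tau}{1+\tau^2}=\frac\pi{j-i}.
\]
Thus, whatever the values of $\bv(0)$, $D\bv(0)$, and $K$,
\begin{equation}\label{eq:theta}
\int_0^\infty\theta(r)\,\frac{dr}r\le\frac{5\pi}2.
\end{equation}

The function $\Phi(r)=\max\{|\bq(r)|,\Lambda_nK\}$ is locally Lipschitz on
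$(0,1/2]$, and $\Phi(1/2)=\Lambda_nK$. We claim that
\begin{equation}\label{eq:Phi}
r\Phi'(r)\ge-C_n\theta(r)\quad\text{for almost every }r\in(0,\tfrac12).
\end{equation}
Fix $r$ at which $\Phi$ and $\bq$ are differentiable and
\eqref{eq:derivative} holds. If $|\bq(r)|\le\Lambda_nK$, then $\Phi$ has a
minimum at $r$, so $\Phi'(r)=0$. Suppose that $|\bq(r)|>\Lambda_nK$. By
\eqref{eq:expansion},
\[
r^{-2}\bv(r\omega)=Q_{\bq(r)}(\omega)+W(\omega),
\quad
W(\omega)=r^{-2}\bv(0)+r^{-1}D\bv(0)\omega+E(\omega),
\]
with $|E|\le K$. Multiplying the argument of $\cN$ by $r^{-2}$ does not change
its value. Hence \eqref{eq:derivative} and Lemma~\ref{lem:sphere} give
\[
r\Phi'(r)
=\frac n{2|\bq(r)|}\int_{\Sn}Q_{\bq(r)}\cdot\cN(Q_{\bq(r)}+W)\,d\sigma
\ge-C_n\theta(r),
\]
which proves \eqref{eq:Phi}.

Dividing \eqref{eq:Phi} by $r$, integrating up to $1/2$, and using
\eqref{eq:theta}, we obtain
\[
|\bq(r)|\le\Phi(r)\le\Lambda_nK+C_n\le C_n(M+1)
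\quad\text{for }0<r\le\tfrac12.
\]
Together with \eqref{eq:expansion} and \eqref{eq:Q}, this yields
\eqref{eq:taylor}.
\end{proof}

\section{Proof of the Hessian estimate}\label{sec:final}

Proposition~\ref{prop:bound} makes no assumption on $\bv(0)$. It therefore
bounds the second differences of a solution at every point.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $M=R^{-2}\|\bu\|_{L^\infty(B_{2R}(x_0))}$, which is finite because $\bu$
is continuous in $\Omega$. For $x\in B_R(x_0)$, the map
$\bv(y)=R^{-2}\bu(x+Ry)$ is a weak solution with $|\bv|\le M$ in $B_1$. Let
$e\in\R^n$ and $t>0$ satisfy $t|e|\le R/2$. We apply \eqref{eq:taylor} at the
points $\pm te/R$ and add. The linear terms cancel, and we find
\[
\frac{|\bu(x+te)+\bu(x-te)-2\bu(x)|}{t^2}\le C_n(M+1)|e|^2
\quad\text{for all }x\in B_R(x_0).
\]
As $t\to0$, the second difference quotients converge to $(e\cdot D)^2\bu$ in
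the sense of distributions. By the duality of $L^1$ and $L^\infty$, this
derivative belongs to $L^\infty(B_R(x_0);\R^m)$ and obeys the same bound. If
$e_1,\dots,e_n$ is the standard basis of $\R^n$, then
\[
4\,\partial_{ij}\bu
=\bigl((e_i+e_j)\cdot D\bigr)^2\bu-\bigl((e_i-e_j)\cdot D\bigr)^2\bu.
\]
Hence $|\partial_{ij}\bu|\le C_n(M+1)$ almost everywhere in $B_R(x_0)$ for all
$i,j$, which gives \eqref{eq:main}. Since the ball was arbitrary,
$\bu\in W^{2,\infty}_{\mathrm{loc}}(\Omega;\R^m)$.
\end{proof}

\end{document}
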